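\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\Delta_{k,n}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\Sl}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dosp}{\mathsf{S}}

\DeclareMathOperator{\typ}{type}
\DeclareMathOperator{\col}{color}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\hDOSP}{hDOSP}
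\DeclareMathOperator{\DOSP}{DOSP}

\begin{document}

\title[A shelling of the hypersimplex]{A shelling of the hypersimplex by decorated ordered set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hypersimplex $\hyp$ has a completely balanced triangulation by alcoves.
Jiang expressed the sums of its flag $h$-numbers over rotation classes in terms of
hypersimplicial decorated ordered set partitions.
We determine each flag $h$-number separately, for all $k$ and $n$.
The formula comes from a bijection between these partitions and the alcoves, and a shelling
whose restriction faces are given by cyclic descents.
This answers a question of Early and proves the Early--Kim formula bijectively.
The results extend to all integer slices of the cubes $[0,r]^n$.
For slices of arbitrary prisms, the flag formula holds after summing over the orderings of the
side lengths, and it can fail without this sum.
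\end{abstract}

\maketitle

\section{Introduction}

For integers $0<k<n$, the hypersimplex $\hyp$ is the slice of the cube $[0,1]^n$ by the
hyperplane $x_1+\cdots+x_n=k$. Its \emph{$h^*$-polynomial} is the numerator in
\[
  \sum_{m\ge0}|m\hyp\cap\Z^n|\,z^m=\frac{h^*(\hyp,z)}{(1-z)^n}.
\]
The coefficients of this polynomial count the following objects. We identify $\Z/n\Z$ with $[n]$.

\begin{definition}[\cite{Early,Kim,Jiang}]\label{def:dosp}
A \emph{decorated ordered set partition} of type $(k,n)$ is a partition of $[n]$ into cyclically
ordered blocks, each decorated by a positive integer, such that the decorations sum to $k$.
One draws the blocks clockwise on a circle with $k$ positions, so that each decoration is the
distance to the next block. We always number the blocks \emph{counterclockwise} from the block
containing $1$:
\[
  \dosp=[((B_p)_{s_p},\dots,(B_2)_{s_2},(B_1)_{s_1})],\qquad 1\in B_1 .
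\]
We call $\dosp$ \emph{hypersimplicial} if $s_i<|B_i|$ for all $i$, and write
$\dosp\in\hDOSP(k,n)$.

The \emph{reading word} $w:\Z/n\Z\to[k]$ records the positions on the circle:
$w(j)=k-(s_2+\cdots+s_i)$ for $j\in B_i$. The \emph{cyclic descent set} $\cDes(\dosp)$ is
$\cDes(w)=\{j\in\Z/n\Z:w(j)>w(j+1)\}$, and the \emph{winding number} $\wind(\dosp)$ is its size.
\end{definition}

If $\beta(j)$ denotes the index of the block containing $j$, then
\begin{equation}\label{eq:cdes}
  \cDes(\dosp)=\{j\in[n-1]:\beta(j)<\beta(j+1)\}.
\end{equation}

\begin{theorem}[\cite{Early,Kim}]\label{thm:earlykim}
We have $h^*(\hyp,z)=\sum_{\dosp\in\hDOSP(k,n)}z^{\wind(\dosp)}$.
\end{theorem}

The case $z=1$, where both sides are Eulerian numbers, follows from work of
Ocneanu~\cite[Theorem~5.1]{Ocneanu}. Early~\cite{Early} conjectured the full formula, and asked
for a correspondence between the partitions and the simplices of the standard triangulation of
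$\hyp$. Kim~\cite{Kim} proved the formula by inclusion--exclusion, also for slices of $[0,r]^n$.
Ferroni and McGinnis~\cite{FM} extended it to slices of prisms.
Shellings have been used by Li~\cite{Li} for the half-open hypersimplex, and by Bullock and
Jiang~\cite{BJ} for all alcoved polytopes. The latter paper matches its shellings with
$\hDOSP(k,n)$ when $k=2$.

\subsection{Flag numbers and shellings}
Let $\Tri_{k,n}$ be the alcove triangulation of $\hyp$~\cite{LP}, recalled in
Section~\ref{sec:alcoves}. Following Jiang~\cite{Jiang}, give a lattice point $x$ the color
\[
  \col(x)=\sum_{i=1}^n i\,x_i\in\Z/n\Z .
\]
Every alcove has one vertex of each color, so $\Tri_{k,n}$ is \emph{completely balanced} in the
sense of Stanley~\cite{Stanley79}. The \emph{type} of a face is the set of colors of its vertices.
For $S\subseteq\Z/n\Z$, the \emph{flag $f$-number} $f_S$ counts the faces of type $S$, and the
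\emph{flag $h$-numbers} are determined by $f_S=\sum_{T\subseteq S}h_T$.

\begin{theorem}[{\cite[Theorem~1.12]{Jiang}}]\label{thm:jiang}
Let $[S]=\{S+j:j\in\Z/n\Z\}$ be the rotation class of $S\subseteq\Z/n\Z$. Then
\[
  \sum_{T\in[S]}h_T(\Tri_{k,n})=\bigl|\{\dosp\in\hDOSP(k,n):\cDes(\dosp)\in[S]\}\bigr| .
\]
\end{theorem}

When $\gcd(k,n)=1$, the terms on the left are equal~\cite[Corollary~2.6]{Jiang}.
When $\gcd(k,n)>1$, they are not all equal even for $|S|=1$ (Proposition~\ref{prop:sharp}).

A \emph{shelling} is an ordering of the maximal faces in which every maximal face $A$ has a face
$R(A)$ with the following property: a face of $A$ lies in no earlier maximal face if and only if
it contains $R(A)$. We call $R(A)$ the \emph{restriction face}.

\subsection{From partitions to permutations}\label{ss:insertion}
Let $\dosp\in\hDOSP(k,n)$, and let $H_i$ be the set of the $s_i$ largest elements of $B_i$.
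The \emph{hill} of $B_i$ is the word that lists $B_i\setminus H_i$ in increasing order and then
$H_i$ in decreasing order. We put a bar on the letters of $H_i$.

\begin{definition}\label{def:pi}
Start from the empty word. For $i=1,\dots,p$, insert the hill of $B_i$ just before the longest
suffix that consists of barred letters smaller than $\min B_i$. This suffix may be empty.
Call the resulting permutation $\pi_\dosp$. The \emph{shift} $\sh(\dosp)$ is the sum of the
positions of its barred letters.
\end{definition}

We will see that the bars mark the cyclic descents of $\pi_\dosp$, so the shift is the cyclic
major index of $\pi_\dosp$.

\begin{example}
Let $\dosp=[(\{2,6\}_1,\{4,5,8\}_1,\{1,3,7\}_2)]\in\hDOSP(4,8)$. The insertions give
\[
  1\,\bar7\,\bar3
  \quad\longrightarrow\quad 1\,\bar7\,4\,5\,\bar8\,\bar3
  \quad\longrightarrow\quad 1\,\bar7\,4\,5\,\bar8\,\bar3\,2\,\bar6=\pi_\dosp .
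\]
Hence $\sh(\dosp)=2+5+6+8=21$. The reading word is $42433243$, so
$\cDes(\dosp)=\{1,3,5,7\}$ and $\cDes(\dosp)+\sh(\dosp)=\{2,4,6,8\}$ in $\Z/8\Z$.
\end{example}

\subsection{Main results}
Our first result separates the terms in Theorem~\ref{thm:jiang}.

\begin{theorem}\label{thm:flag}
For all $0<k<n$ and every $S\subseteq\Z/n\Z$,
\begin{equation}\label{eq:flag}
  h_S(\Tri_{k,n})=\bigl|\{\dosp\in\hDOSP(k,n):\cDes(\dosp)+\sh(\dosp)=S\}\bigr| .
\end{equation}
Modulo $n$, the shift is given directly by
\begin{equation}\label{eq:shift}
  \sh(\dosp)\equiv-\binom k2-\sum_{1\le i<j\le p}(|B_j|-s_j)\,
  \bigl|\{b\in H_i:b>\min(B_{i+1}\cup\cdots\cup B_j)\}\bigr| .
\end{equation}
\end{theorem}

Summing~\eqref{eq:flag} over a rotation class gives Theorem~\ref{thm:jiang}.
Our second result explains~\eqref{eq:flag} one alcove at a time. Let $A_\dosp$ be the closure of
the set of $x\in\hyp$ for which the fractional parts of
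$0,\ x_1,\ x_1+x_2,\ \dots,\ x_1+\cdots+x_{n-1}$
are in the same relative order as the letters of $\pi_\dosp$.

\begin{theorem}\label{thm:shell}
The map $\dosp\mapsto A_\dosp$ is a bijection from $\hDOSP(k,n)$ to the alcoves of $\hyp$.
There is an explicit shelling of $\Tri_{k,n}$ in which the restriction face of $A_\dosp$ has type
$\cDes(\dosp)+\sh(\dosp)$.
\end{theorem}

This answers Early's question and gives a bijective proof of Theorem~\ref{thm:earlykim} for
every $k$. We use neither Theorem~\ref{thm:earlykim} nor Theorem~\ref{thm:jiang} in the proofs.
Table~\ref{tab:24} shows the octahedron $\Delta_{2,4}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
reading word & $\pi_\dosp$ & $\cDes(\dosp)$ & $\sh(\dosp)$ & vertices of $A_\dosp$
 & $R(A_\dosp)$ & type\\
\hline
$2222$ & $12\bar4\bar3$ & $\varnothing$ & $7$ & $13,23,24,34$ & $\varnothing$ & $\varnothing$\\
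$2211$ & $13\bar4\bar2$ & $\{2\}$ & $7$ & $13,14,24,34$ & $14$ & $\{1\}$\\
$2112$ & $1\bar42\bar3$ & $\{1\}$ & $6$ & $12,13,14,24$ & $12$ & $\{3\}$\\
$2121$ & $1\bar32\bar4$ & $\{1,3\}$ & $6$ & $12,13,23,24$ & $12,23$ & $\{1,3\}$\\
\hline
\end{tabular}
\medskip
\caption{The shelling of $\Tri_{2,4}$. Vertices are written as subsets of $[4]$.}\label{tab:24}
\end{table}

We prove both theorems in the setting of~\cite{FM}. For $n\ge2$, $c\in\Z_{>0}^n$ and an integer
$0<k<c_1+\cdots+c_n$, let
\[
  \Sl_{k,c}=\Bigl\{x\in\prod_{i=1}^n[0,c_i]:x_1+\cdots+x_n=k\Bigr\},
\]
and let $\Tri_{k,c}$ be its alcove triangulation, colored as above. Let $\DOSP(k,c)$ be the set
of \emph{$c$-compatible} decorated ordered set partitions of type $(k,n)$, namely those with
$s_i<\sum_{j\in B_i}c_j$ for all $i$. Definition~\ref{def:general} extends the alcove $A_\dosp$
to this setting, and extends the shift to a statistic $\sh_c$ on $\DOSP(k,c)$.

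\begin{theorem}\label{thm:prism}
\leavevmode
\begin{enumerate}
\item If $c=(r,\dots,r)$, then~\eqref{eq:flag} and Theorem~\ref{thm:shell} hold for $\Tri_{k,c}$,
with $\DOSP(k,c)$ and $\sh_c$ in place of $\hDOSP(k,n)$ and $\sh$.
\item For arbitrary $c$ and every $S\subseteq\Z/n\Z$,
\[
  \sum_\gamma h_S(\Tri_{k,\gamma})
  =\sum_\gamma\bigl|\{\dosp\in\DOSP(k,\gamma):\cDes(\dosp)+\sh_\gamma(\dosp)=S\}\bigr|,
\]
where $\gamma$ runs over the distinct rearrangements of $c$.
\item The identity in \textup{(2)} can fail term by term, however the shift is defined.
Indeed, the analogue of Theorem~\ref{thm:jiang} is false for some $\Tri_{k,c}$.
\end{enumerate}
\end{theorem}

For a single nonconstant $c$, we still obtain a shelling and a formula for each $h_S$
(Theorem~\ref{thm:general} and~\eqref{eq:individual}). The index set is then not $\DOSP(k,c)$
itself, so we do not obtain a bijective proof of the theorem of Ferroni and McGinnis in that case.

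\begin{remark}
The insertion of hills is modeled on the decomposition of derangements into prime cycles due to
Dongsu Kim and Zeng~\cite{KZ}. Foata and Han~\cite{FH} extended that decomposition to words, and
Shareshian and Wachs~\cite{SW} gave a related bijection for words with barred letters.
What we add is a version for arbitrary $c$, and the fact that a suitable treatment of equal
letters and of the letter $0$ turns it into a shelling of the alcove triangulation.
\end{remark}

\subsection*{Organization}
In Section~\ref{sec:alcoves} we encode the points of $\Sl_{k,c}$ by words, and in
Section~\ref{sec:hills} we factor these words into hills. Section~\ref{sec:shelling} constructs
the shelling. Section~\ref{sec:flag} deduces the main results and discusses the role of
$\gcd(k,n)$.

\section{The alcove triangulation}\label{sec:alcoves}

We use the description of alcoves by fractional parts, which goes back to
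Stanley~\cite{Stanley77}; see also~\cite{LP}. For $x\in\R^n$ with coordinate sum $k$, put
$y_i=x_1+\cdots+x_{i-1}$, so that $y_1=0$ and $y_{n+1}=k$. The hyperplanes $y_i-y_j\in\Z$, for
$1\le i<j\le n$, triangulate this affine space. The maximal closed simplices are the
\emph{alcoves}. The polytope $\Sl_{k,c}$ has dimension $n-1$ and is bounded by such hyperplanes,
so it is a union of alcoves. These alcoves are the maximal faces of $\Tri_{k,c}$.

In the interior of an alcove, the fractional parts of $y_1,\dots,y_n$ are distinct. Let $\pi_i$
be the rank of the $i$-th one, and let $d_i=\lfloor y_{i+1}\rfloor-\lfloor y_i\rfloor$.
This identifies the alcoves with the pairs $(\pi,d)$, where $\pi$ is a permutation of $[n]$ with
$\pi_1=1$, and $d\in\Z^n$ has sum $k$. Put $\pi_{n+1}=1$. The alcove $A(\pi,d)$ consists of the
points $x(u)$ given by
\begin{equation}\label{eq:param}
  x(u)_i=d_i+u_{\pi_{i+1}}-u_{\pi_i},\qquad 0=u_1\le u_2\le\cdots\le u_n\le u_{n+1}=1 .
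\end{equation}
For $j\in[n]$, let $v_j$ be the vertex where $u_1=\cdots=u_j=0$ and $u_{j+1}=\cdots=u_{n+1}=1$.
Then
\begin{equation}\label{eq:bary}
  x(u)=\sum_{j=1}^n(u_{j+1}-u_j)\,v_j .
\end{equation}
We write $\maj(d)=\sum_i i\,d_i$, an ordinary integer.

\begin{lemma}\label{lem:alcove}
Let $A(\pi,d)$ be an alcove.
\begin{enumerate}
\item We have $\col(v_j)=j+\maj(d)$ in $\Z/n\Z$. In particular, $\Tri_{k,c}$ is completely
balanced.
\item The neighboring alcove $A(\pi',d')$ across the facet opposite $v_1$ has
$\maj(d')=\maj(d)+1$.
\item For $2\le j<n$, the neighboring alcove across the facet opposite $v_j$ is $A(\pi',d)$,
where $\pi'$ is obtained from $\pi$ by exchanging the letters $j$ and $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summation by parts gives $\sum_i i\,x_i=nk-\sum_{i=1}^n y_i$ and
$\maj(d)=nk-\sum_{i=1}^n\lfloor y_i\rfloor$, with the integer parts taken in the interior of the
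alcove. Hence $\sum_i i\,x(u)_i=\maj(d)-(u_1+\cdots+u_n)$. At $v_j$ this equals $\maj(d)-(n-j)$,
which proves (1).

The facet opposite $v_j$ is given by $u_j=u_{j+1}$. Crossing it for $j=1$ lowers exactly one of
$\lfloor y_2\rfloor,\dots,\lfloor y_n\rfloor$ by $1$. Crossing it for $2\le j<n$ exchanges two
consecutive ranks and changes no integer part. This proves (2) and (3).
\end{proof}

A point may lie in many alcoves. We now attach a single word to each point.

\begin{definition}\label{def:word}
A \emph{letter} is a triple consisting of a real \emph{value}, a positive integer
\emph{capacity}, and an integer \emph{jump} between $0$ and the capacity, inclusive.
A letter is \emph{rising} if its jump is $0$, and \emph{falling} if its jump equals its capacity.
It may be neither.

A word in such letters is \emph{admissible} if every rising letter is immediately followed by a
letter of weakly larger value, and no falling letter is immediately followed by a letter of
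strictly larger value. In particular, an admissible word does not end in a rising letter.
The empty word is admissible.

A nonempty admissible word with values in $[0,1]$ is \emph{rooted} if
\begin{enumerate}
\item[(R1)] its first letter has value $0$ and is not falling, and
\item[(R2)] each letter of value $0$ is preceded only by rising letters, or lies in a suffix
consisting of falling letters.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:points}
Let $W$ be a rooted word with capacities $c_1,\dots,c_n$, values $t_1,\dots,t_n$, and jumps
$d_1,\dots,d_n$ summing to $k$. Put $t_{n+1}=0$ and
\begin{equation}\label{eq:point}
  x_i=d_i+t_{i+1}-t_i\qquad(1\le i\le n).
\end{equation}
Then $W\mapsto x$ is a bijection from the set of such words onto $\Sl_{k,c}$.
\end{proposition}

\begin{proof}
The $x_i$ sum to $k$. We have $0\le x_i\le c_i$ because $|t_{i+1}-t_i|\le1$, using admissibility
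when $d_i\in\{0,c_i\}$. Thus $x\in\Sl_{k,c}$. Also $t_i\equiv y_i$ modulo $1$. Let
\[
  Z(x)=\{i\in[n]:x_j=0\text{ for all }j<i\}\cup\{i\in[n]:x_j=c_j\text{ for all }j\ge i\}.
\]
We claim that, for $i\in[n]$, we have $t_i=0$ if and only if $i\in Z(x)$.

Suppose that $t_i=0$. If all earlier letters are rising, then $t_1=\cdots=t_i=0$, so $x_j=0$ for
$j<i$. If the letters from position $i$ on are falling, then $t_i=\cdots=t_{n+1}=0$, so $x_j=c_j$
for $j\ge i$. By (R2), one of these cases occurs. For the converse, \eqref{eq:point} shows that
$t_j=x_j=0$ forces $t_{j+1}=0$, and that $t_{j+1}=0$ and $x_j=c_j$ force $t_j=0$.
Induction from $t_1=0$ and from $t_{n+1}=0$ proves the claim.

Thus $W$ is determined by $x$. The value $t_i$ is $0$ for $i\in Z(x)$, and otherwise it is the
representative of $y_i$ modulo $1$ in $(0,1]$. The jump is $d_i=x_i+t_i-t_{i+1}$.

Now take any $x\in\Sl_{k,c}$, and define $t_i$ and $d_i$ by these rules, with $t_{n+1}=0$.
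Since $y_i\in\Z$ for $i\in Z(x)$, the $d_i$ are integers. They sum to $k$ and satisfy
$-1\le d_i\le c_i+1$. We exclude the two extreme values.
\begin{itemize}
\item If $d_i=-1$, then $x_i=0$, $t_i=0$ and $t_{i+1}=1$. But $i\in Z(x)$ and $x_i=0$ give
$x_1=\cdots=x_i=0$, so $t_{i+1}=0$.
\item If $d_i=c_i+1$, then $x_i=c_i$, $t_i=1$ and $t_{i+1}=0$. So $i=n$ or $i+1\in Z(x)$.
As $x_i\ne0$, we get $x_j=c_j$ for all $j\ge i$, so $t_i=0$.
\end{itemize}
The bounds $0\le x_i\le c_i$ give $t_i\le t_{i+1}$ when $d_i=0$, and $t_i\ge t_{i+1}$ when
$d_i=c_i$. If the last letter were rising, then $t_n=x_n=0$, so $n\in Z(x)$ and $x=0$.
If the first letter were falling, then $t_2=0$ and $x_1=c_1$, so $2\in Z(x)$ and $x=c$.
Both cases contradict $0<k<c_1+\cdots+c_n$. Hence the word is admissible and satisfies (R1).
Finally, if $x_j=0$ for all $j<i$, then $t_1=\cdots=t_i=0$ and the first $i-1$ letters are rising.
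If $x_j=c_j$ for all $j\ge i$, then $t_i=\cdots=t_{n+1}=0$ and the letters from position $i$ on
are falling. This gives (R2).
\end{proof}

\section{Hills}\label{sec:hills}

\begin{definition}\label{def:hill}
A \emph{hill} is a word $K=LfH$, where $f$ is a single letter called the \emph{pivot}, such that
\begin{itemize}
\item the letters of $L$ are rising, $f$ is not falling, and the letters of $H$ are falling;
\item the values of $Lf$ weakly increase, and the values of $H$ weakly decrease and are at least
the value of $f$;
\item $H$ is nonempty if $f$ is rising.
\end{itemize}
The first letter of $K$ is not falling, and it has the smallest value in $K$. Call this value $a$.
Given an admissible word $W'$, write $W'=XY$, where $Y$ is the longest suffix consisting of
falling letters of value less than $a$. The \emph{insertion} of $K$ into $W'$ is
\[
  W'\leftarrow K=XKY .
\]
\end{definition}

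\begin{lemma}\label{lem:peel}
The map $(W',K)\mapsto W'\leftarrow K$ is a bijection from the pairs of an admissible word and a
hill onto the admissible words that contain a letter which is not falling.
\end{lemma}

\begin{proof}
Keep the notation of Definition~\ref{def:hill}. Let $e$ be the first value of $Y$, with
$e=-\infty$ if $Y$ is empty. Then $e<a$. If $X$ is nonempty, its last letter $z$ satisfies
\begin{equation}\label{eq:z}
  z\text{ rising}\ \Rightarrow\ \operatorname{value}(z)\le e,\qquad
  z\text{ falling}\ \Rightarrow\ \operatorname{value}(z)\ge a .
\end{equation}
The first implication holds because $W'$ is admissible, and the second because $Y$ is longest.
The last letter of $K$ is not rising and has value at least $a$. Therefore $W=XLfHY$ is
admissible. Its factorization can be read from $W$ as follows.
\begin{enumerate}
\item[(i)] The pivot $f$ is the last letter of $W$ that is not falling.
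\item[(ii)] Among the letters after $f$, those with value at least that of $f$ form $H$, and the
others form $Y$.
\item[(iii)] By~\eqref{eq:z}, $L$ is the longest factor ending just before $f$ that consists of
rising letters of value greater than $e$.
\end{enumerate}
So the map is injective.

Now let $W$ be any admissible word with a letter that is not falling, and apply (i)--(iii).
The letters after $f$ are falling, so their values weakly decrease, and we obtain a factorization
$W=XLfHY$. If $f$ is rising, then $H$ is nonempty by admissibility. Thus $K=LfH$ is a hill, and
its first value $a$ exceeds $e$. The first implication in~\eqref{eq:z} holds because $L$ is
longest, and the second because $W$ is admissible. It follows from~\eqref{eq:z} that $XY$ is
admissible, and that $Y$ is its longest suffix of falling letters of value less than $a$.
Hence $W=XY\leftarrow K$.
\end{proof}

\begin{proposition}\label{prop:factor}
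Successive insertion into the empty word is a bijection onto the rooted words from the sequences
$(K_1,\dots,K_p)$ of hills with values in $[0,1]$ such that the value $0$ occurs in $K_1$ and in
no other $K_i$.
\end{proposition}

\begin{proof}
Let $W=W'\leftarrow K=XKY$ have values in $[0,1]$, and let $a$ be the first value of $K$.
If $W'$ is empty, then $W=K$ satisfies (R2), and it is rooted exactly when $a=0$.
If $W'$ is nonempty, we claim that $W$ is rooted if and only if $W'$ is rooted and $a>0$.
The proposition then follows from Lemma~\ref{lem:peel} by induction on the length, since a rooted
word has a letter that is not falling.

Suppose that $W'$ is rooted and $a>0$. The first letter of $W'$ is not falling, so it lies in
$X$, and $W$ satisfies (R1). The letters of $Y$ form a falling suffix of $W$, and $K$ has no
letter of value $0$. A letter of value $0$ in a falling suffix of $W'$ is followed only by letters
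of value $0$, so it lies in $Y$. Hence each letter of value $0$ in $X$ is preceded only by rising
letters. This gives (R2).

Conversely, suppose that $W$ is rooted. If $a=0$, then $Y$ is empty and $X=W'$ ends in a letter
that is not rising. The first letter of $K$ then violates (R2). So $a>0$, and the first letter of
$W$ lies in $X$. Both (R1) and (R2) now pass to the subword $W'$.
\end{proof}

Hills have a second description. A \emph{weighted block} is a sequence of pairs
$(t_1,\gamma_1),\dots,(t_m,\gamma_m)$ of values and capacities with $t_1\le\cdots\le t_m$,
together with an integer \emph{decoration} $s$ such that $0<s<\gamma_1+\cdots+\gamma_m$.
There is a unique $\ell\in[m]$ with
\begin{equation}\label{eq:ell}
  \gamma_{\ell+1}+\cdots+\gamma_m\le s<\gamma_\ell+\cdots+\gamma_m .
\end{equation}
List the pairs in the order $1,\dots,\ell,m,m-1,\dots,\ell+1$, and give them the jumps
\[
  \underbrace{0,\dots,0}_{\ell-1},\quad s-(\gamma_{\ell+1}+\cdots+\gamma_m),\quad
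  \gamma_m,\dots,\gamma_{\ell+1}.
\]
The result is a hill whose pivot is the $\ell$-th letter. This is a bijection from weighted
blocks to hills: the inverse reverses $H$ and takes $s$ to be the sum of the jumps.

\begin{definition}\label{def:general}
Let $\gamma\in\Z_{>0}^n$, let $\dosp\in\DOSP(k,\gamma)$, and put $D=(\dosp,\gamma)$.
Give each $j\in[n]$ the value $j$ and the capacity $\gamma_j$, so that each $(B_i)_{s_i}$ becomes
a weighted block. Let $W_D$ be the word obtained by inserting the hills of $B_1,\dots,B_p$, in
this order, into the empty word. Let $\pi$ be its sequence of values and $d$ its sequence of
jumps. The letter $1$ is not falling, so it stays in the first position. We set
\[
  A_D=A(\pi,d),\qquad \sh_\gamma(\dosp)=\maj(d).
\]
Let $\D(k,c)$ be the set of pairs $D$ for which the sequence of capacities
$(\gamma_{\pi_1},\dots,\gamma_{\pi_n})$ of $W_D$ equals $c$.
\end{definition}

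If $c$ is constant, then $\gamma=c$, and we identify $\D(k,c)$ with $\DOSP(k,c)$.
For $c=(1,\dots,1)$, the falling letters are the barred letters of Section~\ref{ss:insertion},
and all other letters are rising. So $\pi=\pi_\dosp$ and $\sh_c=\sh$. Admissibility says that $d$
is the indicator vector of $\cDes(\pi)$. The same holds for every alcove $A(\pi,d)$ in $\hyp$,
by~\eqref{eq:param}, so $A_D=A_\dosp$.

\section{The shelling}\label{sec:shelling}

For $D=(\dosp,\gamma)\in\D(k,c)$, let $A_D^\circ$ be the set of points $x(u)\in A_D$ such that
\begin{equation}\label{eq:strict}
  u_j<u_{j+1}\qquad\text{for all }j\in\cDes(\dosp).
\end{equation}
By~\eqref{eq:bary}, this is $A_D$ with the facets opposite $v_j$ removed for $j\in\cDes(\dosp)$.

\begin{theorem}\label{thm:partition}
The polytope $\Sl_{k,c}$ is the disjoint union of the sets $A_D^\circ$ for $D\in\D(k,c)$.
The map $D\mapsto A_D$ is a bijection from $\D(k,c)$ to the alcoves of $\Sl_{k,c}$.
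\end{theorem}

\begin{proof}
Consider the triples $(\dosp,\gamma,u)$ with $\gamma\in\Z_{>0}^n$, $\dosp\in\DOSP(k,\gamma)$, and
$u$ as in~\eqref{eq:param} and~\eqref{eq:strict}. By~\eqref{eq:cdes}, condition~\eqref{eq:strict}
is equivalent to
\begin{equation}\label{eq:ties}
  b<a\ \text{ and }\ u_b=u_a\quad\Longrightarrow\quad\beta(b)\ge\beta(a)\qquad(a,b\in[n]).
\end{equation}
Replace each value $j$ by $u_j$ in the weighted blocks $B_1,\dots,B_p$. We get a sequence of
weighted blocks with $n$ entries in all, values in $[0,1]$, and decorations summing to $k$.
The value $u_1=0$ occurs in the first block, and by~\eqref{eq:ties} it occurs in no other.

Every sequence with these properties comes from exactly one triple. To recover the triple, we
must number the $n$ entries by weakly increasing value. Among equal values,
\eqref{eq:ties} forces the entries of later blocks to come first, and the entries of one block
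must keep their order. This determines the numbering. The entry numbered $1$ has value $0$, so it
lies in the first block, as required.

Next, the substitution $j\mapsto u_j$ commutes with insertion. The index $\ell$
in~\eqref{eq:ell} and the jumps of a hill do not depend on the values. The place where the hill
of $B_i$ is inserted depends on the values only through the comparisons between $a=\min B_i$ and
letters $b$ with $\beta(b)<i$. For these letters, \eqref{eq:ties} gives
\[
  b<a\iff u_b<u_a .
\]
Therefore the substituted blocks produce the word $W_D$ with each value $j$ replaced by $u_j$,
where $D=(\dosp,\gamma)$.

By Proposition~\ref{prop:factor}, we have a bijection from the triples to the rooted words of
length $n$ whose jumps sum to $k$. The word has capacity sequence $c$ exactly when $D\in\D(k,c)$.
In that case, its point~\eqref{eq:point} is the point $x(u)$ of $A_D$, since $t_i=u_{\pi_i}$.
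By Proposition~\ref{prop:points}, the map $(D,u)\mapsto x(u)$ is a bijection onto $\Sl_{k,c}$.
This is the first assertion. The second follows because $A_D^\circ$ contains the interior of
$A_D$, and an interior point of an alcove lies in no other alcove.
\end{proof}

\begin{corollary}\label{cor:ehrhart}
We have $h^*(\Sl_{k,c},z)=\sum_{(\dosp,\gamma)\in\D(k,c)}z^{\wind(\dosp)}$.
\end{corollary}

\begin{proof}
For $m\ge1$, the point $m\,x(u)$ is integral exactly when all $mu_j$ are integers. So the lattice
points of $mA_D^\circ$ correspond to the weak compositions $(m(u_{j+1}-u_j))_{j\in[n]}$ of $m$
whose parts indexed by $\cDes(\dosp)$ are positive. Their number is the coefficient of $z^m$ in
$z^{\wind(\dosp)}/(1-z)^n$. For $m=0$, note that exactly one $D$ has $\cDes(\dosp)=\varnothing$.
Indeed, \eqref{eq:cdes} then forces $p=1$, so $W_D$ is a single hill. The position $\ell$ of its
pivot is the unique index with $c_{\ell+1}+\cdots+c_n\le k<c_\ell+\cdots+c_n$, and this
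determines $\pi$ and $\gamma$.
\end{proof}

For constant $c$, this is Kim's theorem, and each step of the proof is bijective.
We now order the alcoves.

\begin{definition}
Let $A(\pi,d)$ be an alcove of $\Sl_{k,c}$. For $2\le j\le n$, let $i$ be the position of $j$ in
$\pi$, and put
\[
  \kappa_j=\begin{cases}
    i, & \text{if }d_i<c_i,\\
    \max\{i'<i:\pi_{i'}<j\}, & \text{if }d_i=c_i.
  \end{cases}
\]
The maximum exists because $\pi_1=1$. The \emph{key} of the alcove is the integer vector
$(\maj(d),\kappa_2,\dots,\kappa_n)$. We compare keys lexicographically.
\end{definition}

\begin{lemma}\label{lem:key}
Let $D=(\dosp,\gamma)\in\D(k,c)$ and $j\in\cDes(\dosp)$. The neighbor of $A_D$ across the facet
opposite $v_j$ lies in $\Sl_{k,c}$, and its key is strictly larger than that of $A_D$.
\end{lemma}

\begin{proof}
A point in the relative interior of this facet lies in exactly two alcoves of the arrangement.
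It is in $\Sl_{k,c}$ but not in $A_D^\circ$. By Theorem~\ref{thm:partition}, the second alcove is
in $\Sl_{k,c}$.

If $j=1$, the key increases by Lemma~\ref{lem:alcove}(2). Let $2\le j<n$. By
Lemma~\ref{lem:alcove}(3), the neighbor has the same $d$ and the same
$\kappa_2,\dots,\kappa_{j-1}$. Let $\kappa_j'$ be the next entry of its key. We show that
$\kappa_j'>\kappa_j$.

Let $q$ and $q'$ be the positions of $j$ and $j+1$ in $W_D$. If the letter $j+1$ of $W_D$ is not
falling, then $\kappa_j'=q'$. Otherwise, $\kappa_j'$ is the last position before $q'$ that holds a
letter smaller than $j$. Let $K$ be the hill containing $j+1$. Since $\beta(j)<\beta(j+1)$, the
letter $j$ is already present in the word $XY$ when $K$ is inserted between $X$ and $Y$.
Later insertions do not change the relative order of these letters.

Suppose that $j$ lies in $X$. Then $\kappa_j\le q<q'$. If $j+1$ is not falling, we are done.
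If it is falling, the pivot of $K$ stands between $j$ and $j+1$. This pivot is smaller than $j+1$
and different from $j$, so it is smaller than $j$. Hence $\kappa_j'>q\ge\kappa_j$.

Suppose that $j$ lies in $Y$. Then $q'<q$, the letter $j$ is falling, and $j$ is smaller than
every letter of $K$. So $j+1$ is the first letter of $K$, which is not falling, and
$\kappa_j'=q'$. Since $Y$ is decreasing, all letters between $j+1$ and $j$ in $XKY$ exceed $j$.
A later hill is inserted to the left of $j$ only if all its letters exceed $j$. Thus the
positions $q',\dots,q-1$ of $W_D$ hold letters larger than $j$, and $\kappa_j<q'$.
\end{proof}

\begin{theorem}\label{thm:general}
Any ordering of the alcoves of $\Sl_{k,c}$ by weakly decreasing key is a shelling of
$\Tri_{k,c}$. For $D=(\dosp,\gamma)\in\D(k,c)$, the restriction face of $A_D$ is
\[
  R_D=\{v_j:j\in\cDes(\dosp)\},\qquad\text{and}\qquad
  \typ(R_D)=\cDes(\dosp)+\sh_\gamma(\dosp).
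\]
\end{theorem}

\begin{proof}
We regard faces as sets of vertices. The relative interior of a nonempty face $F$ meets
$A_D^\circ$ if and only if $R_D\subseteq F\subseteq A_D$, and it is then contained in
$A_D^\circ$. By Theorem~\ref{thm:partition}, this happens for exactly one $D$. The same is true
for $F=\varnothing$, as we saw in the proof of Corollary~\ref{cor:ehrhart}.

Let $F$ be a face, and let $A_D$ be the first alcove containing it. If some $v_j\in R_D$ were
not in $F$, then $F$ would lie in the facet opposite $v_j$. By Lemma~\ref{lem:key}, it would then
lie in an earlier alcove. So $R_D\subseteq F\subseteq A_D$. Since $D$ is unique with this
property, the faces that first appear in $A_D$ are exactly its faces containing $R_D$.
The type of $R_D$ is given by Lemma~\ref{lem:alcove}(1).
\end{proof}

\section{Flag numbers}\label{sec:flag}

The interval of faces between $R_D$ and $A_D$ contains one face of type $S$ if
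$\typ(R_D)\subseteq S$, and none otherwise. Hence $f_S(\Tri_{k,c})$ counts the $D$ with
$\typ(R_D)\subseteq S$. By Theorem~\ref{thm:general}, this means that
\begin{equation}\label{eq:individual}
  h_S(\Tri_{k,c})
  =\bigl|\{(\dosp,\gamma)\in\D(k,c):\cDes(\dosp)+\sh_\gamma(\dosp)=S\}\bigr| .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:flag} and~\ref{thm:shell}]
Theorem~\ref{thm:shell} and~\eqref{eq:flag} are the case $c=(1,\dots,1)$ of
Theorems~\ref{thm:partition} and~\ref{thm:general} and of~\eqref{eq:individual}.

To prove~\eqref{eq:shift}, let $N$ be the number of pairs of a barred letter and a later unbarred
letter in $\pi_\dosp$. There are $k$ barred letters, so
\[
  \sh(\dosp)=\binom{k+1}{2}+k(n-k)-N\equiv-\binom k2-N\pmod n .
\]
Fix $b\in H_i$. Just after the hill of $B_i$ is inserted, $b$ lies in the longest barred suffix
of the word. In particular, it follows all unbarred letters of $B_1,\dots,B_i$.
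The longest barred suffix is always decreasing. So, as long as $\min B_j>b$ for
$j=i+1,i+2,\dots$, the new hill is placed to the left of $b$, and $b$ stays in this suffix.
The first hill with $\min B_j<b$ is placed to the right of $b$. It contains an unbarred letter,
so all later hills are placed to the right of $b$ too. Therefore, for $j>i$, the letter $b$
precedes the $|B_j|-s_j$ unbarred letters of $B_j$ if $b>\min(B_{i+1}\cup\cdots\cup B_j)$, and
follows them otherwise. Thus $N$ is the sum in~\eqref{eq:shift}.
\end{proof}

As in~\cite[Proposition~2.5]{Jiang}, the rotation
$(x_1,\dots,x_n)\mapsto(x_n,x_1,\dots,x_{n-1})$ permutes the alcoves and adds $k$ to every color.
So, if $c'$ is the same rotation of $c$, then
\begin{equation}\label{eq:rotation}
  f_S(\Tri_{k,c})=f_{S+k}(\Tri_{k,c'}),\qquad h_S(\Tri_{k,c})=h_{S+k}(\Tri_{k,c'}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prism}]
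Part (1) is the case of constant $c$ in Theorems~\ref{thm:partition} and~\ref{thm:general} and
in~\eqref{eq:individual}.

Consider all pairs $(\dosp,\gamma)$ where $\gamma$ is a rearrangement of $c$ and
$\dosp\in\DOSP(k,\gamma)$. Each of them lies in $\D(k,c')$ for exactly one rearrangement $c'$ of
$c$, and these sets contain no other pairs. Summing~\eqref{eq:individual} over $c'$ gives (2).

For (3), take $n=4$, $k=3$ and the rotation class $\{\{1,3\},\{2,4\}\}$. The set $\{2,4\}$ is not
of the form $\cDes(\dosp)$, by~\eqref{eq:cdes}. There are six reading words with cyclic descent
set $\{1,3\}$, and they are $c$-compatible under the following conditions.
\[
\begin{array}{c|c|c|c|c}
3121 & 3221 & 3232 & 3131 & 3132,\ 3231\\ \hline
c_1,c_3\ge2 & c_1,c_4\ge2 & c_1+c_3\ge3 & c_2+c_4\ge3 & c_2,c_4\ge2
\end{array}
\]
Two of them are compatible with $(2,1,2,1)$, and three with $(1,2,1,2)$.
By~\eqref{eq:rotation}, the sum $h_{\{1,3\}}+h_{\{2,4\}}$ is the same for these two vectors.
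So the analogue of Theorem~\ref{thm:jiang} fails for at least one of them. A term-by-term
identity, with any shift, would imply that analogue.
\end{proof}

We finish with the role of $\gcd(k,n)$. A nonempty set $S\subseteq\Z/n\Z$ cuts $\Z/n\Z$ into
arcs, with one cut between $j$ and $j+1$ for each $j\in S$. Let $G_S$ be the Young subgroup of
the symmetric group that preserves each arc. It acts on $\DOSP(k,c)$ when $c$ is constant.
The case $r=1$ of the next statement is equivalent to~\cite[Theorem~1.13]{Jiang}, and the
averaging argument in the proof is taken from Section~4 of that paper.

\begin{corollary}\label{cor:orbits}
Let $c=(r,\dots,r)$ and $\gcd(k,n)=1$. For nonempty $S$, the number $f_S(\Tri_{k,c})$ is the
number of $G_S$-orbits on $\DOSP(k,c)$.
\end{corollary}

\begin{proof}
Let $\mathcal W$ be the set of words $\Z/n\Z\to[k]$ obtained from reading words of $\DOSP(k,c)$
by adding a constant modulo $k$. It is stable under permutations of the positions, and
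$\DOSP(k,c)$ is its quotient by $\Z/k\Z$. Let $\mathcal W_S$ consist of the $w\in\mathcal W$ with
$\cDes(w)\subseteq S$. These words weakly increase along each arc, so $\mathcal W_S$ contains one
word from each $G_S$-orbit. By~\eqref{eq:rotation} and~\eqref{eq:individual},
\[
  n\,f_S=\sum_{j\in\Z/n\Z}f_{S+j}
  =\sum_{j\in\Z/n\Z}|\{w\in\mathcal W_{S+j}:w(1)=k\}|
  =\sum_{w\in\mathcal W_S}|w^{-1}(k)| .
\]
The last equality comes from rotating the positions. The group $\Z/k\Z$ permutes the
$G_S$-orbits and cyclically permutes the multiplicities of the letters. So the last sum is
unchanged if $k$ is replaced by any other letter, and it equals $\frac nk|\mathcal W_S|$.
If a subgroup of order $e$ fixes an orbit, then it fixes the vector of multiplicities, and so $e$
divides $n$. Since $e$ also divides $k$, the action on orbits is free. Hence
$f_S=|\mathcal W_S|/k$ is the number of $G_S$-orbits on $\DOSP(k,c)$.
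\end{proof}

\begin{proposition}\label{prop:sharp}
If $\gcd(k,n)>1$, then $h_{\{j\}}(\Tri_{k,n})=f_{\{j\}}(\Tri_{k,n})-1$ is not constant in $j$.
\end{proposition}

\begin{proof}
Let $e=\gcd(k,n)$, and let $\zeta$ be a primitive $e$-th root of unity. The vertices of
$\Tri_{k,n}$ are the $k$-subsets of $[n]$, so
\[
  \sum_{j=1}^n f_{\{j\}}\zeta^j=[z^k]\prod_{i=1}^n(1+\zeta^iz)
  =[z^k]\bigl(1-(-z)^e\bigr)^{n/e}=\pm\binom{n/e}{k/e}\ne0 .
\]
The left side would vanish if $f_{\{j\}}$ were constant.
\end{proof}

For every singleton $S$, the group $G_S$ is the whole symmetric group. Thus, when $\gcd(k,n)>1$,
no module has $G_S$-invariants of dimension $f_S(\Tri_{k,n})$ for all nonempty $S$.
The coprimality hypothesis in~\cite[Theorem~1.13]{Jiang} is therefore necessary, while
Theorem~\ref{thm:flag} needs no such hypothesis.

\begin{thebibliography}{Ocn13}

\bibitem[BJ24]{BJ}
Elisabeth Bullock and Yuhan Jiang,
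\emph{The Ehrhart series of alcoved polytopes}, arXiv:2412.02787.

\bibitem[Ear17]{Early}
Nick Early,
\emph{Conjectures for Ehrhart $h^*$-vectors of hypersimplices and dilated simplices},
arXiv:1710.09507.

\bibitem[FH07]{FH}
Dominique Foata and Guo-Niu Han,
\emph{Fix-Mahonian calculus III; a quadruple distribution}, arXiv:math/0703454.

\bibitem[FM22]{FM}
Luis Ferroni and Daniel McGinnis,
\emph{Lattice points in slices of prisms}, arXiv:2202.11808.

\bibitem[Jia26]{Jiang}
Yuhan Jiang,
\emph{A flag refinement of the $h^*$-formula for the hypersimplices}, arXiv:2610.07451.

\bibitem[Kim20]{Kim}
Donghyun Kim,
\emph{A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex},
J. Combin. Theory Ser. A \textbf{173} (2020), 105213.

\bibitem[KZ01]{KZ}
Dongsu Kim and Jiang Zeng,
\emph{A new decomposition of derangements},
J. Combin. Theory Ser. A \textbf{96} (2001), 192--198.

\bibitem[Li12]{Li}
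Nan Li,
\emph{Ehrhart $h^*$-vectors of hypersimplices},
Discrete Comput. Geom. \textbf{48} (2012), 847--878.

\bibitem[LP07]{LP}
Thomas Lam and Alexander Postnikov,
\emph{Alcoved polytopes. I},
Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem[Ocn13]{Ocneanu}
Adrian Ocneanu,
\emph{On the inner structure of a permutation: bicolored partitions and Eulerians, trees and
primitives}, arXiv:1304.1263.

\bibitem[Sta77]{Stanley77}
Richard P. Stanley,
\emph{Eulerian partitions of a unit hypercube},
in Higher Combinatorics (M.~Aigner, ed.), Reidel, Dordrecht, 1977, p.~49.

\bibitem[Sta79]{Stanley79}
Richard P. Stanley,
\emph{Balanced Cohen--Macaulay complexes},
Trans. Amer. Math. Soc. \textbf{249} (1979), 139--157.

\bibitem[SW10]{SW}
John Shareshian and Michelle L. Wachs,
\emph{Eulerian quasisymmetric functions},
Adv. Math. \textbf{225} (2010), 2921--2966.

\end{thebibliography}

\end{document}
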